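\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\providecommand{\ams}[1]{{\it AMS Classification: } #1}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\begin{document}

\title{Lower bounds for the trace norm of matrices with an arbitrary zero pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the trace norm $\norm{A}_1$ of every complex matrix $A=[a_{ij}]$ from below in terms of its entries and the positions of its zeros. Let $\ell_{ij}$ be the length of the longest sequence of nonzero entries that ends at $(i,j)$ and moves only rightwards in a row or downwards in a column. We show that $\norm{A}_1\geq\frac{3}{10}\sum|a_{ij}|/\ell_{ij}$, and that the constant cannot exceed $\frac1\pi$. Up to the constant, this contains the inequalities of Hilbert, Hardy and Shields, and the theorem of McGehee, Pigno and Smith that settled Littlewood's conjecture. When the nonzero entries have modulus at least one, we prove a bound that depends only on the place of each entry in its own row and column, and we find its best constant. The dual result is an explicit completion theorem for the spectral norm. We also prove Littlewood's conjecture in all left-orderable groups, and obtain the optimal constant $\frac{4}{\pi^2}$ for exponential sums with complex coefficients and no large gaps.
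\end{abstract}

\ams{15A42, 15A60, 15A83, 05C50, 42A05}

\section{Introduction}

For a complex matrix $A$ we write $\norm{A}_1$ for the trace norm, the sum of the singular values, and $\norm{A}_\infty$ for the spectral norm, the largest of them. The trace norm of the adjacency matrix of a graph is called the energy of the graph.

Haemers \cite{haemers} conjectured that a symmetric matrix of order $n$ with zeros on the diagonal and $\pm1$ elsewhere has trace norm at least $2n-2$, and this was proved in \cite{akbari}. Einollahzadeh \cite{einollahzadeh} then showed that the zeros alone are responsible for this bound: every real symmetric matrix with zero diagonal satisfies $\norm{A}_1\geq\frac2n\sum|a_{ij}|$, which is twice what holds for matrices in general. This leads to the following question.

\begin{problem}
How large does an arbitrary pattern of zeros force the trace norm to be, in terms of the absolute values of the remaining entries?
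\end{problem}

Three families of patterns have classical answers. When no zeros are prescribed, Hilbert's inequality \cite{hlp} gives
\begin{equation}\label{hilbert}
\norm{A}_1\geq\frac1\pi\sum_{i,j}\frac{|a_{ij}|}{i+j-1}.
\end{equation}
For upper triangular matrices, Shields \cite{shields} proved the analogue of Hardy's inequality,
\begin{equation}\label{shields}
\norm{A}_1\geq\frac1\pi\sum_{i\leq j}\frac{|a_{ij}|}{j-i+1}.
\end{equation}
Here the zeros can be worth a factor of order $\log n$. The third family consists of the Toeplitz matrices with $N$ nonzero diagonals in arbitrary positions. For these, the problem is Littlewood's conjecture \cite{hl} on the $L^1$-norm of exponential sums, proved in 1981 by Konyagin \cite{konyagin} and by McGehee, Pigno and Smith \cite{mps}. The latter showed, with $c=\frac1{30}$, that for all integers $n_1<\dots<n_N$,
\begin{equation}\label{mps}
\Big\Vert\sum_{k=1}^N a_kz^{n_k}\Big\Vert_{L^1}\geq c\sum_{k=1}^N\frac{|a_k|}{k}.
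\end{equation}

Our first theorem is a single inequality of this kind that holds for every pattern. Let $P$ be a set of positions in a matrix. A \textit{path} in $P$ is a sequence of elements of $P$, each of which lies to the right of the previous one in the same row, or below it in the same column. The \textit{level} $\ell_{ij}$ of $(i,j)\in P$ is the largest number of terms in a path that ends at $(i,j)$. Unless another set is specified, $P$ is the set of positions of the nonzero entries.

\begin{theorem}\label{general}
Every complex matrix $A=[a_{ij}]$ satisfies
\[\norm{A}_1\geq\frac{3}{10}\sum_{a_{ij}\neq0}\frac{|a_{ij}|}{\ell_{ij}},\]
and $\frac3{10}$ cannot be replaced by a number larger than $\frac1\pi=0.318\ldots$
\end{theorem}

Each of \eqref{hilbert}, \eqref{shields} and \eqref{mps}, with the constant $\frac3{10}$, is a special case (Remark \ref{special}). In particular, Littlewood's logarithm needs neither constant diagonals nor any group structure.

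In Haemers' problem, and for all integer matrices, the nonzero entries have modulus at least one. For such entries we obtain the best constant, and the level can be replaced by a smaller, local quantity. Suppose that $a_{ij}$ is the $r_{ij}$-th nonzero entry of its row from the left, and the $c_{ij}$-th nonzero entry of its column from the top. Put
\[h_{ij}=\max(r_{ij},c_{ij})\leq\ell_{ij}.\]

\begin{theorem}\label{sharp}
Every complex matrix $A=[a_{ij}]$ satisfies
\[\norm{A}_1\geq\frac2\pi\sum_{|a_{ij}|\geq1}\frac{1}{2h_{ij}-1},\]
and the constant $\frac2\pi$ is best possible, even for adjacency matrices of graphs.
\end{theorem}

Both theorems may be applied after any permutation of the rows and of the columns. Theorem \ref{sharp} is asymptotically an equality for the half graphs. Their energy has order $n\log n$, while the bound of \cite{einollahzadeh} has order $n$.

As in \cite{einollahzadeh}, there is a dual statement about distances in the spectral norm. Let $\mathcal{Z}_P$ be the space of matrices that vanish on $P$.

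\begin{theorem}\label{dual}
Let $B=[b_{ij}]$ be a complex matrix, and let $P$ be a nonempty set of positions with levels $\ell_{ij}$. Then
\[\min_{Z\in\mathcal{Z}_P}\norm{B-Z}_\infty\leq\frac{10}{3}\max_{(i,j)\in P}\ell_{ij}|b_{ij}|,\]
and $\frac{10}3$ cannot be replaced by a number smaller than $\pi$.
\end{theorem}

The last two theorems concern Littlewood's problem itself. The Dirichlet kernel with $N$ terms has $L^1$-norm $\frac4{\pi^2}\log N+O(1)$. For sums with all coefficients equal to $1$, Bloom and Green \cite{bloomgreen} proved the lower bound $(0.1709\ldots-o(1))\log N$. Alsalem \cite{alsalem} recently reached the constant $\frac{4}{\pi^2}$, and showed that the Dirichlet kernel is extremal for large $N$, using a structure theorem for integer sequences. Theorem \ref{sharp} gives the constant $\frac4{\pi^2}$ for complex coefficients, provided that the frequencies have no large gap.

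\begin{theorem}\label{twoends}
Let $f=\sum_{k=1}^Na_kz^{n_k}$, where $N\geq2$, $n_1<\dots<n_N$ are integers and $|a_k|\geq1$. Put $D=n_N-n_1$ and $\Delta=\max_k(n_{k+1}-n_k)$. Then
\[\norm{f}_{L^1}\geq\frac{4}{\pi^2}\sum_{k=1}^N\frac{1}{2k-1}\left(1+\frac{n_{N+1-k}-n_k}{D}\right)\geq\frac4{\pi^2}\log\frac{D}{\Delta}.\]
\end{theorem}

Thus $\norm{f}_{L^1}\geq(\frac4{\pi^2}-o(1))\log N$ whenever the largest gap is at most $N^{o(1)}$ times the average gap. We have not been able to remove this condition.

On a discrete group $G$, the $L^1$-norm of the Fourier transform is replaced by the Fourier algebra norm $\norm{\cdot}_{A(G)}$, which is the trace norm of a convolution operator (see Section \ref{prelim}). The indicator function of a finite subgroup has norm $1$, so Littlewood's conjecture requires some hypothesis on $G$. A group is \textit{left-orderable} if it has a total order that is invariant under left multiplication. Free groups, torsion-free nilpotent groups and braid groups are examples.

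\begin{theorem}\label{groups}
Let $G$ be a left-orderable group. Suppose that $f:G\to\C$ is nonzero at exactly $N\geq 1$ points, and that $|f|\geq1$ at each of them. Then
\[\norm{f}_{A(G)}\geq\frac2\pi\sum_{k=1}^N\frac1{2k-1}\geq\frac1\pi\log N.\]
\end{theorem}

The order $\log N$ is optimal in every nontrivial left-orderable group, since such a group contains $\Z$. The closest earlier result that we know for nonabelian ordered groups is the Paley inequality of \cite{chuah}, which assumes a two-sided invariant order.

Two known ideas underlie the proofs. The first is Parrott's one-step completion of a contraction \cite{parrott}. Recursive constructions of bounded test functions were also used for Littlewood's problem in \cite{fournier,mps}. The second is Coulson's integral formula for the energy \cite{coulson}. Its integrand was studied for exponential sums by Kleme\v{s} \cite{klemes}, together with minors of Toeplitz matrices, and it is also a main tool in \cite{alsalem}. What we add is a way to make each of these methods see only the nonzero entries (Propositions \ref{completion} and \ref{recursion}).

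Section \ref{prelim} collects the standard facts that we need. Theorems \ref{general} and \ref{sharp} are proved in Sections \ref{secgeneral} and \ref{secsharp}, and Theorem \ref{dual} in Section \ref{secdual}. Section \ref{secapp} contains the proofs of Theorems \ref{twoends} and \ref{groups}, apart from one lemma, which is proved in Section \ref{secszego}.

\section{Notation and preliminaries}\label{prelim}

The facts about matrices in this section can be found in \cite{horn}. The Euclidean norm of a vector $\bv$ is $|\bv|$. For matrices of the same size we put $\langle X,A\rangle=\mathrm{tr}(X^*A)$, so that
\begin{equation}\label{holder}
|\langle X,A\rangle|\leq\norm{X}_\infty\norm{A}_1.
\end{equation}
Matrices with no rows or no columns are allowed, and have norm zero. Integrals over the unit circle are taken with respect to the normalized arc length $m$.

Let $B$ have columns $\bb_1,\dots,\bb_n$. For $S\subset\{1,\dots,n\}$, let $B_S$ consist of the columns with indices in $S$, and define
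\[g(S)=\det(B_S^*B_S),\qquad d(S)=\det(I+B_S^*B_S)=\det(I+B_SB_S^*),\]
with $g(\emptyset)=d(\emptyset)=1$.

\begin{lemma}\label{dets}
For every set $S$ and every $j\notin S$, the following hold.
\begin{enumerate}
\item $d(S)=\sum_{J\subset S}g(J)$.
\item $g(S\cup\{j\})=g(S)\,\mathrm{dist}(\bb_j,\mathrm{span}\{\bb_l:l\in S\})^2$.
\item $d(S\cup\{j\})/d(S)=1+\bb_j^*(I+B_SB_S^*)^{-1}\bb_j$. In particular, this ratio does not decrease when $S$ is replaced by a subset.
\end{enumerate}
\end{lemma}

We use Schur complements in the following form.

\begin{lemma}\label{schur}
Let $H=\begin{bmatrix}\alpha&\by^*\\ \by&K\end{bmatrix}$, where $\alpha$ is real and $K$ is positive definite, and put $\sigma=\alpha-\by^*K^{-1}\by$. If $\sigma>0$, then $H$ is positive definite and
\[\begin{bmatrix}x\\ \bv\end{bmatrix}^*H^{-1}\begin{bmatrix}x\\ \bv\end{bmatrix}=\bv^*K^{-1}\bv+\frac{|x-\by^*K^{-1}\bv|^2}{\sigma}.\]
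\end{lemma}

For $\sigma\geq0$, integration by parts gives
\begin{equation}\label{scalar}
\pi\sigma=\int_0^\infty\log(1+t^2\sigma^2)\,\frac{dt}{t^2}=\int_0^\infty\log(1+s^{-2}\sigma^2)\,ds.
\end{equation}
Summing over the singular values of $A$, we obtain Coulson's formula
\begin{equation}\label{coulson}
\pi\norm{A}_1=\int_0^\infty\log\det(I+t^2AA^*)\,\frac{dt}{t^2}.
\end{equation}

Finally, let $G$ be a discrete group with identity $e$. It acts on $\ell^2(G)$ by the left translations $(g\xi)(x)=\xi(g^{-1}x)$. Let $\mathcal{M}$ be the algebra of bounded operators that commute with these translations. The functional $\tau(T)=\langle\delta_e,T\delta_e\rangle$ is a faithful trace on $\mathcal{M}$: we have $\tau(ST)=\tau(TS)$, and $\tau(T^*T)=0$ only for $T=0$. For a finitely supported function $f$ on $G$, define $T_f\in\mathcal{M}$ and the norm of $f$ by
\[(T_f\xi)(x)=\sum_{g}f(g)\,\xi(xg^{-1}),\qquad\norm{f}_{A(G)}=\tau\big((T_f^*T_f)^{1/2}\big).\]
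When $G$ is abelian, this is the $L^1$-norm of the Fourier transform of $f$.

\section{Matrices with arbitrary entries}\label{secgeneral}

We prove Theorem \ref{general} by building a contraction with prescribed entries, one entry at a time. For a matrix $Y$ with $\norm{Y}_\infty<1$ and a column $\bv$ of the same height, put
\[\kappa(\bv,Y)=\bv^*(I-YY^*)^{-1}\bv.\]
The matrix $[\bv\;\,Y]$ has norm less than $1$ exactly when $I-YY^*-\bv\bv^*$ is positive definite, that is, when $\kappa(\bv,Y)<1$. The next lemma is a form of Parrott's theorem \cite{parrott} that records how $\kappa$ changes.

\begin{lemma}\label{step}
Let $M=\begin{bmatrix}x&\bu^*\\ \bv&Y\end{bmatrix}$ with $x\in\C$ and $\norm{Y}_\infty<1$. Suppose that $R=\kappa(\bu,Y^*)$ and $C=\kappa(\bv,Y)$ are less than $1$, and put
\[x_0=-\bu^*Y^*(I-YY^*)^{-1}\bv.\]
Then $Y_1=\begin{bmatrix}\bu^*\\ Y\end{bmatrix}$ and $Y_2=[\bv\;\,Y]$ have norm less than $1$, and
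\begin{align}
\kappa\left(\begin{bmatrix}x\\ \bv\end{bmatrix},Y_1\right)&=C+\frac{|x-x_0|^2}{1-R},\label{newC}\\
\kappa\left(\begin{bmatrix}\overline{x}\\ \bu\end{bmatrix},Y_2^*\right)&=R+\frac{|x-x_0|^2}{1-C},\label{newR}\\
|x_0|^2&\leq R\,(C-|\bv|^2).\label{center}
\end{align}
If the number in \eqref{newC} is less than $1$, then $\norm{M}_\infty<1$.
\end{lemma}

\begin{proof}
The assertions about norms follow from the criterion stated before the lemma. We will use the identities
\[Y^*(I-YY^*)^{-1}=(I-Y^*Y)^{-1}Y^*,\qquad I+Y^*(I-YY^*)^{-1}Y=(I-Y^*Y)^{-1}.\]
Apply Lemma \ref{schur} to
\[I-Y_1Y_1^*=\begin{bmatrix}1-|\bu|^2&-\bu^*Y^*\\ -Y\bu&I-YY^*\end{bmatrix}.\]
Here $\sigma=1-\bu^*(I-Y^*Y)^{-1}\bu=1-R$ and $\by^*K^{-1}\bv=x_0$, which gives \eqref{newC}. Replacing $M$ by $M^*$ exchanges $R$ with $C$ and conjugates $x$ and $x_0$, so \eqref{newR} follows.

Finally, $x_0=-\bu^*(I-Y^*Y)^{-1}(Y^*\bv)$. The Cauchy--Schwarz inequality for the positive form $(I-Y^*Y)^{-1}$ gives
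\[|x_0|^2\leq R\cdot\bv^*Y(I-Y^*Y)^{-1}Y^*\bv=R\,(C-|\bv|^2).\qedhere\]
\end{proof}

If the entry $x$ is not prescribed, we can take $x=x_0$, and then neither $R$ nor $C$ increases. This is why the number of free positions plays no part in the following proposition.

\begin{proposition}\label{completion}
Let $P$ be a set of positions in a $p\times n$ matrix, with levels $\ell_{ij}$. Suppose that complex numbers $x_{ij}$ with $|x_{ij}|\leq\frac{3}{10\ell_{ij}}$ are given for $(i,j)\in P$. Then the other entries can be chosen so that $X=[x_{ij}]$ satisfies $\norm{X}_\infty<1$.
\end{proposition}

\begin{proof}
For $k\geq1$, define the positive numbers
\[\alpha_k=\frac{1}{k(4k-1)},\qquad\beta_k=\alpha_k-\frac{9}{100k^2}=\frac{64k+9}{100k^2(4k-1)}.\]
For $k\geq2$ we have $\alpha_k\leq\frac1{4k(k-1)}$. Since $(64k+9)(k-1)\leq16k(4k-1)$, we also have $\beta_k\leq\frac{4}{25k(k-1)}$. Hence, for every $\ell\geq1$,
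\begin{equation}\label{sums}
\sum_{k>\ell}\alpha_k\leq\frac1{4\ell},\qquad\sum_{k>\ell}\beta_k\leq\frac4{25\ell},\qquad\sum_{k\geq1}\alpha_k\leq\frac13+\frac14<1.
\end{equation}

Let $Y_{ij}=[x_{kl}]_{k>i,\,l>j}$. Let $\bu_{ij}^*$ be the part of row $i$ to the right of column $j$, and let $\bv_{ij}$ be the part of column $j$ below row $i$. Once these are known and $\norm{Y_{ij}}_\infty<1$, put
\[R_{ij}=\kappa(\bu_{ij},Y_{ij}^*),\qquad C_{ij}=\kappa(\bv_{ij},Y_{ij}),\qquad E_{ij}=C_{ij}-|\bv_{ij}|^2.\]
We allow $j=0$ in $R_{ij}$, and $i=0$ in $C_{ij}$ and $E_{ij}$. Note that $R_{in}=C_{pj}=E_{pj}=0$.

We visit the rows from bottom to top, and each row from right to left. We show by induction that the visit to $(i,j)$ can be made so that the following hold.
\begin{enumerate}
\item[(a)] $\norm{Y_{i-1,j-1}}_\infty<1$.
\item[(b)] The increments $R_{i,j-1}-R_{ij}$, $C_{i-1,j}-C_{ij}$ and $E_{i-1,j}-E_{ij}$ are at most $0$ if $(i,j)\notin P$. They are at most $\alpha_\ell$, $\alpha_\ell$ and $\beta_\ell$, respectively, if $(i,j)\in P$ has level $\ell$.
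\end{enumerate}

Suppose that this has been done at all earlier positions. Then $\norm{Y_{ij}}_\infty<1$, either by (a) at $(i+1,j+1)$ or because $Y_{ij}$ is empty. Levels increase strictly along each row and each column of $P$. So (b) and \eqref{sums} give $R_{ij},C_{ij}<1$, and Lemma \ref{step} applies to
\[Y_{i-1,j-1}=\begin{bmatrix}x_{ij}&\bu_{ij}^*\\ \bv_{ij}&Y_{ij}\end{bmatrix}.\]
With $x_0$ as in that lemma, the three increments in (b) are
\begin{equation}\label{increments}
\frac{|x_{ij}-x_0|^2}{1-C_{ij}},\qquad\frac{|x_{ij}-x_0|^2}{1-R_{ij}},\qquad\frac{|x_{ij}-x_0|^2}{1-R_{ij}}-|x_{ij}|^2.
\end{equation}

If $(i,j)\notin P$, we set $x_{ij}=x_0$, and (b) holds.

Suppose that $(i,j)\in P$ has level $\ell$. The elements of $P$ to its right in row $i$ have distinct levels larger than $\ell$, and so do those below it in column $j$. By (b) and \eqref{sums},
\[R_{ij}\leq\frac1{4\ell},\qquad C_{ij}\leq\frac1{4\ell},\qquad E_{ij}\leq\frac4{25\ell}.\]
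Now \eqref{center} gives $|x_0|\leq\frac1{5\ell}$, and so $|x_{ij}-x_0|\leq\frac3{10\ell}+\frac1{5\ell}=\frac1{2\ell}$. The first two numbers in \eqref{increments} are therefore at most
\[\frac{1}{4\ell^2}\left(1-\frac1{4\ell}\right)^{-1}=\alpha_\ell.\]
The third is at most $\varphi(|x_{ij}|)$, where $\varphi(t)=(t+\frac1{5\ell})^2(1-\frac1{4\ell})^{-1}-t^2$. This function is increasing for $t\geq0$, and $\varphi(\frac3{10\ell})=\beta_\ell$. Thus (b) holds again.

In both cases, (b) and \eqref{sums} give $C_{i-1,j}<1$, and (a) follows from the last assertion of Lemma \ref{step}. This completes the induction. At the position $(1,1)$, statement (a) says that $\norm{X}_\infty<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Proposition \ref{completion} to the positions of the nonzero entries of $A$, with $x_{ij}=\frac{3}{10\ell_{ij}}\cdot\frac{a_{ij}}{|a_{ij}|}$. The other entries of $X$ are paired with zeros of $A$, so by \eqref{holder},
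\[\norm{A}_1\geq\langle X,A\rangle=\frac3{10}\sum_{a_{ij}\neq0}\frac{|a_{ij}|}{\ell_{ij}}.\]

For the bound on the constant, let $\bv$ be the positive unit eigenvector of the Hilbert matrix $H_n=[\frac1{i+j-1}]$ of order $n$, and take $A=\bv\bv^*$. Then $\norm{A}_1=1$ and $\ell_{ij}=i+j-1$. Hence $\sum|a_{ij}|/\ell_{ij}=\norm{H_n}_\infty$, which tends to $\pi$ as $n\to\infty$ (see \cite{hlp}, Chapter IX).
\end{proof}

\begin{remark}\label{special}
We always have $\ell_{ij}\leq i+j-1$, which gives \eqref{hilbert} with the constant $\frac3{10}$. If the rows of an upper triangular matrix are listed in reverse order, the entry $a_{ij}$ has level at most $j-i+1$, which gives \eqref{shields} with the same constant.

For \eqref{mps}, let $f=\sum_ka_kz^{n_k}$ and consider the Hankel matrix
\[A=[\widehat f(i+j-n)]_{i,j=1}^n=\int f(z)\,[z^{n-i-j}]_{i,j=1}^n\,dm(z).\]
Each matrix $[z^{n-i-j}]$ has rank one and trace norm $n$, so $\norm{A}_1\leq n\norm{f}_{L^1}$. The coefficient $a_k$ occupies $n-O(1)$ positions. These have level at most $k$, because $i+j$ increases along a path. Dividing by $n$ and letting $n\to\infty$, we obtain \eqref{mps} with $c=\frac3{10}$.
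\end{remark}

\section{Entries of modulus at least one}\label{secsharp}

In this section we prove Theorem \ref{sharp} by estimating the determinant in \eqref{coulson} one column at a time. The first proposition says that the contribution of an entry is reduced only by those earlier columns that are nonzero in its row.

\begin{proposition}\label{recursion}
Let $B=[b_{ij}]$ be a complex matrix. With the notation of Lemma \ref{dets}, put $d_j=d(\{1,\dots,j\})$, $d_0=1$ and $q_j=d_j/d_{j-1}$. Then for every $j$,
\[q_j\geq1+\sum_i|b_{ij}|^2\prod_{l<j,\;b_{il}\neq0}\frac1{q_l}.\]
\end{proposition}

\begin{proof}
Fix $j$, and let $Z_i=\{l<j:b_{il}=0\}$. If $J\subset Z_i$, then every vector in the span of $\{\bb_l:l\in J\}$ has $i$-th coordinate zero. So for every $J\subset\{1,\dots,j-1\}$, part 2 of Lemma \ref{dets} gives
\[g(J\cup\{j\})\geq g(J)\sum_{i:\,J\subset Z_i}|b_{ij}|^2.\]
Summing over $J$ and using part 1 on both sides, we obtain
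\begin{equation}\label{diff}
d_j-d_{j-1}\geq\sum_i|b_{ij}|^2\,d(Z_i).
\end{equation}
Now build up $Z_i$ by adding its elements in increasing order. When $l$ is added, the current set is contained in $\{1,\dots,l-1\}$. By part 3, the value of $d$ is then multiplied by at least $q_l$. Hence $d(Z_i)\geq\prod_{l\in Z_i}q_l$. It remains to divide \eqref{diff} by $d_{j-1}=\prod_{l<j}q_l$.
\end{proof}

\begin{proposition}\label{detbound}
Let $A=[a_{ij}]$ be a complex matrix, let $0<\rho<1$, and put $t=(1-\rho)/\sqrt\rho$. Then
\[\log\det(I+t^2AA^*)\geq(1-\rho)\log\frac1\rho\sum_{|a_{ij}|\geq1}\rho^{h_{ij}-1}.\]
\end{proposition}

\begin{proof}
We form a matrix $B$ by multiplying the $j$-th column of $A$ by a number $t_j\in(0,t]$. By Lemma \ref{dets}, the ratio $q_j$ for $B$ has the form $1+\gamma_jt_j^2$, where $\gamma_j\geq0$ depends only on $A$ and $t_1,\dots,t_{j-1}$. Choose $t_1,t_2,\dots$ in turn, each as large as possible subject to $q_j\leq1/\rho$. Then for every $j$, either $q_j=1/\rho$ or $t_j=t$.

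Put
\[y_j=(1-\rho)\sum_{i:\,|a_{ij}|\geq1}\rho^{h_{ij}-1}.\]
We have $h_{ij}\geq c_{ij}$, and the numbers $c_{ij}$ in one column are distinct positive integers. So $0\leq y_j\leq1$. We claim that
\begin{equation}\label{qj}
q_j\geq1+y_j\left(\frac1\rho-1\right).
\end{equation}
This is clear when $q_j=1/\rho$. Otherwise $t_j=t$, and we use Proposition \ref{recursion}. For $a_{ij}\neq0$, the product there has $r_{ij}-1$ factors, each at least $\rho$. Therefore
\[q_j\geq1+t^2\sum_{i:\,|a_{ij}|\geq1}\rho^{r_{ij}-1}\geq1+\frac{t^2y_j}{1-\rho},\]
which is \eqref{qj}.

By the convexity of $y\mapsto\rho^{-y}$ on $[0,1]$, inequality \eqref{qj} implies $q_j\geq\rho^{-y_j}$. Since $t^2AA^*-BB^*$ is positive semi-definite,
\[\log\det(I+t^2AA^*)\geq\log\det(I+BB^*)=\sum_j\log q_j\geq\log\frac1\rho\sum_jy_j.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The map $\rho\mapsto t=(1-\rho)/\sqrt\rho$ is a decreasing bijection from $(0,1)$ to $(0,\infty)$, and
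\[\frac{1}{t^2}\left|\frac{dt}{d\rho}\right|=\frac{1+\rho}{2\sqrt\rho\,(1-\rho)^2}.\]
We also have $\log\frac1\rho=2\,\mathrm{artanh}\,\frac{1-\rho}{1+\rho}\geq\frac{2(1-\rho)}{1+\rho}$. So \eqref{coulson} and Proposition \ref{detbound} give
\[\pi\norm{A}_1\geq\sum_{|a_{ij}|\geq1}\int_0^1\rho^{h_{ij}-3/2}\,d\rho=\sum_{|a_{ij}|\geq1}\frac{2}{2h_{ij}-1}.\]

For sharpness, let $T_n$ be the matrix of order $n$ with entry $1$ when $i+j>n$, and $0$ otherwise. Its nonzero entries have $r_{ij}=c_{ij}=i+j-n$, so
\[\sum\frac1{2h_{ij}-1}=\sum_{k=1}^n\frac{n+1-k}{2k-1}=\frac n2\log n+O(n).\]
After reversing the order of its rows, $T_n$ is the triangular all-ones matrix. The singular values of this matrix are well known to be $\big(2\sin\frac{(2k-1)\pi}{4n+2}\big)^{-1}$ for $1\leq k\leq n$. Since $\frac1{\sin x}-\frac1x$ is bounded on $(0,\frac\pi2]$,
\[\norm{T_n}_1=\frac{2n+1}{\pi}\sum_{k=1}^n\frac1{2k-1}+O(n)=\frac n\pi\log n+O(n).\]
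The ratio of the two quantities tends to $\frac2\pi$. Both are doubled on passing to $\begin{bmatrix}0&T_n\\ T_n&0\end{bmatrix}$, which is the adjacency matrix of the half graph on $2n$ vertices.
\end{proof}

\begin{remark}
The proof uses only that the numbers $c_{ij}$ in one column are distinct positive integers. So Theorem \ref{sharp} remains true if the nonzero entries of each column are numbered in an order of their own.
\end{remark}

\begin{remark}
Theorem \ref{sharp} and the inequalities \eqref{hilbert} and \eqref{shields} suggest that the best constant in Theorem \ref{general} is $\frac1\pi$. We do not have a proof. We also do not know whether $\ell_{ij}$ can be replaced by $h_{ij}$ in Theorem \ref{general}, at the cost of a smaller constant.
\end{remark}

\section{The dual version}\label{secdual}

Because Theorem \ref{general} was proved by constructing a contraction, its dual form needs no separation argument.

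\begin{proof}[Proof of Theorem \ref{dual}]
Let $\mu=\frac{10}3\max_{(i,j)\in P}\ell_{ij}|b_{ij}|$. If $\mu=0$, then $B\in\mathcal{Z}_P$. Otherwise, Proposition \ref{completion} gives a matrix $X$ that agrees with $B/\mu$ on $P$ and has $\norm{X}_\infty<1$. Then $Z=B-\mu X$ belongs to $\mathcal{Z}_P$, and $\norm{B-Z}_\infty<\mu$.

For the last assertion, let $P$ consist of all positions and let $B$ be the Hilbert matrix $H_n$. Then $\mathcal{Z}_P=\{0\}$ and $\ell_{ij}b_{ij}=1$, while $\norm{H_n}_\infty\to\pi$.
\end{proof}

\begin{remark}
The matrix $Z$ is explicit: each free entry of $X$ is the number $x_0$ of Lemma \ref{step}, computed from the entries below it and to its right. In particular, $Z$ is real when $B$ is real. If $B$ is Hermitian and $P$ is symmetric, then $\frac12(Z+Z^*)$ is a Hermitian matrix with the same properties.
\end{remark}

\section{Exponential sums and ordered groups}\label{secapp}

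Inequality \eqref{mps} uses only one end of the set of frequencies. To use both, we split a twisted circulant matrix into two triangular parts and apply Theorem \ref{sharp} to each of them. The following lemma combines the two bounds.

\begin{lemma}\label{twoblocks}
For square matrices $L$ and $U$ of the same order,
\[\int\norm{L+wU}_1\,dm(w)\geq\frac2\pi\big(\norm{L}_1+\norm{U}_1\big).\]
\end{lemma}

\begin{proof}
By the polar decomposition, there are unitary matrices $V$ and $W$ with $\langle V,L\rangle=\norm{L}_1$ and $\langle W,U\rangle=\norm{U}_1$. Define $\phi$ on the unit circle by $\phi(e^{\mathrm{i}\theta})=e^{\mathrm{i}\theta/2}$ for $-\pi<\theta\leq\pi$. For $|\zeta|=1$, direct integration gives
\[\int\phi(w\zeta)\,dm(w)=\frac2\pi,\qquad\int\overline w\,\phi(w\zeta)\,dm(w)=\frac2\pi\zeta.\]
The matrix $X(w)=V\phi(wV^*W)$ is unitary. Diagonalizing $V^*W$, we find that $\int X(w)\,dm=\frac2\pi V$ and $\int\overline wX(w)\,dm=\frac2\pi W$. Hence
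\[\int\langle X(w),L+wU\rangle\,dm(w)=\frac2\pi\big(\langle V,L\rangle+\langle W,U\rangle\big),\]
and the lemma follows from \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoends}]
We may assume that $n_1=0$ and $n_N=D$. For $|w|=1$, let $S_w$ be the unitary matrix of order $D$ that sends $\mathbf{e}_j$ to $\mathbf{e}_{j+1}$ for $j<D$, and $\mathbf{e}_D$ to $w\mathbf{e}_1$. Its eigenvalues are the $D$-th roots of $w$, so
\[\int\norm{f(S_w)}_1\,dm(w)=\int\sum_{z^D=w}|f(z)|\,dm(w)=D\norm{f}_{L^1}.\]
Moreover $f(S_w)=L+wU$, where $L=[\widehat f(i-j)]$ and $U=[\widehat f(D+i-j)]$.

The coefficient $a_k$ occupies $D-n_k$ positions of $L$. After the order of the columns is reversed, these positions have $h_{ij}\leq k$. Similarly, $a_{N+1-k}$ occupies $n_{N+1-k}$ positions of $U$, and these have $h_{ij}\leq k$ after the order of the rows is reversed. By Theorem \ref{sharp},
\[\norm{L}_1+\norm{U}_1\geq\frac2\pi\sum_{k=1}^N\frac{D-n_k+n_{N+1-k}}{2k-1}.\]
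Lemma \ref{twoblocks} now gives the first inequality of the theorem.

For the second, let $\mu=D/\Delta$ and $K=\lceil\mu\rceil\leq N$. All terms of the sum are nonnegative, and $n_{N+1-k}-n_k\geq D-2(k-1)\Delta$. So the sum in the theorem is at least
\[\sum_{k=1}^K\frac{2}{2k-1}\left(1-\frac{k-1}{\mu}\right)\geq1+\sum_{k=1}^K\frac1k-\frac{K-1}{\mu}\geq\log\mu.\qedhere\]
\end{proof}

On a nonamenable group, finite sections of $T_f$ need not approximate it, so Theorem \ref{groups} does not follow by taking a limit in Theorem \ref{sharp}. We work directly with the analogue of the ratio $q_j$, which is a prediction error.

\begin{lemma}\label{szego}
Let $G$ be a group with a left-invariant total order, and let $T\in\mathcal{M}$ be positive and invertible. Let $\mathcal{K}$ be the set of $\xi\in\ell^2(G)$ with $\xi(e)=1$ and $\xi(x)=0$ for all $x>e$. Then
\[\tau(\log T)=\log\min_{\xi\in\mathcal{K}}\langle\xi,T\xi\rangle.\]
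\end{lemma}

This is a form of Szeg\H{o}'s theorem, and noncommutative versions of it are known \cite{arveson,austin}. A short proof is included in Section \ref{secszego}.

\begin{proof}[Proof of Theorem \ref{groups}]
List the support of $f$ as $g_1,\dots,g_N$, so that $g_1^{-1}<\dots<g_N^{-1}$, and put $a_k=f(g_k)$. By left invariance, $g_kg_l^{-1}>e$ exactly when $l>k$. Fix $0<\rho<1$, and define positive numbers $S$, $\theta_k$ and $s=s(\rho)$ by
\[S=\sum_{k=1}^N|a_k|^2\rho^{k-1},\qquad\theta_k=\frac{|a_k|^2\rho^{k-1}}{S},\qquad s^2=\frac{\rho S}{1-\rho}.\]
Then $\sum_k\theta_k=1$, and summing a geometric series gives
\begin{equation}\label{geometric}
s^2+\sum_{l<k}\frac{|a_l|^2}{\theta_l}=\frac{S\rho^{2-k}}{1-\rho}.
\end{equation}

Let $\xi\in\mathcal{K}$. For every $k$ we have
\[a_k=(T_f\xi)(g_k)-\sum_{l<k}a_l\,\xi(g_kg_l^{-1}).\]
By the Cauchy--Schwarz inequality and \eqref{geometric},
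\begin{equation}\label{rowk}
s^{-2}|(T_f\xi)(g_k)|^2+\sum_{l<k}\theta_l|\xi(g_kg_l^{-1})|^2\geq\frac{(1-\rho)|a_k|^2}{S\rho^{2-k}}=\left(\frac1\rho-1\right)\theta_k.
\end{equation}
For fixed $l$, the elements $g_kg_l^{-1}$ with $k>l$ are distinct and different from $e$. So $\sum_{k>l}|\xi(g_kg_l^{-1})|^2\leq|\xi|^2-1$. Summing \eqref{rowk} over $k$, we obtain
\[|\xi|^2+s^{-2}|T_f\xi|^2\geq\frac1\rho.\]

For $u>0$, let $F(u)=\tau(\log(I+u^{-2}T_f^*T_f))$. This function is nonnegative and decreasing, and Lemma \ref{szego} shows that $F(s(\rho))\geq\log\frac1\rho$. Thus, for each $y>0$, the set where $F\geq y$ has measure at least $s(e^{-y})$. By \eqref{scalar} and the spectral theorem,
\[\pi\norm{f}_{A(G)}=\int_0^\infty F(u)\,du\geq\int_0^\infty s(e^{-y})\,dy=\int_0^1s(\rho)\,\frac{d\rho}{\rho}.\]
Finally, since $|a_k|\geq1$,
\[s(\rho)\geq\frac{\sqrt{\rho(1-\rho^N)}}{1-\rho}\geq\frac{\sqrt\rho\,(1-\rho^N)}{1-\rho}=\sum_{k=1}^N\rho^{k-1/2}.\]
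Therefore $\pi\norm{f}_{A(G)}\geq\sum_{k=1}^N\frac2{2k-1}\geq\log N$.
\end{proof}

\section{Proof of Lemma \ref{szego}}\label{secszego}

\begin{proof}[Proof of Lemma \ref{szego}]
For $u\geq0$, put $T_u=T+uI$. The form $\langle\xi,T_u\xi\rangle$ defines an equivalent Hilbert norm on $\ell^2(G)$. So it attains its minimum $q(u)>0$ on the closed affine subspace $\mathcal{K}$ at a unique vector $\xi_u$.

\vspace{10pt}\textbf{Step 1}. $|\xi_u|^2=q(u)\,\tau(T_u^{-1})$.

By minimality, $T_u\xi_u$ is orthogonal to every vector supported on $\{x:x<e\}$. If $g<h$, then $h^{-1}g\xi_u$ is such a vector, because it is supported on $\{x:x\leq h^{-1}g\}$. Hence $\langle g\xi_u,T_u\,h\xi_u\rangle=0$. It follows that
\[V\delta_g=q(u)^{-1/2}\,T_u^{1/2}\,g\xi_u\]
defines an isometry $V$, and $V$ commutes with the left translations. The projection $I-VV^*$ has trace $\tau(I-V^*V)=0$, so $V$ is unitary. Therefore
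\[\tau(T_u^{-1})=\tau(V^*T_u^{-1}V)=\langle V\delta_e,T_u^{-1}V\delta_e\rangle=\frac{|\xi_u|^2}{q(u)}.\]

\vspace{10pt}\textbf{Step 2}. $\log q(u)=\tau(\log T_u)$.

Let $0\leq u<v$. Using each of $\xi_u$ and $\xi_v$ as a competitor for the other minimum, we get
\[|\xi_v|^2\leq\frac{q(v)-q(u)}{v-u}\leq|\xi_u|^2.\]
In particular, $|\xi_u|\leq|\xi_0|$ for all $u$, and $q$ is continuous. By Step 1, $|\xi_u|^2$ is continuous as well. So $q$ is differentiable, with $q'(u)=|\xi_u|^2$, and
\[\frac{d}{du}\log q(u)=\tau(T_u^{-1})=\frac{d}{du}\tau(\log T_u).\]
For $u>0$, both $\log q(u)$ and $\tau(\log T_u)$ lie between $\log u$ and $\log(u+\norm{T}_\infty)$. Their difference is thus constant and tends to zero as $u\to\infty$. Taking $u=0$ proves the lemma.
\end{proof}

\begin{thebibliography}{AEKN20}

\bibitem[AEKN20]{akbari}
S.~Akbari, M.~Einollahzadeh, M.~M. Karkhaneei, and M.~A. Nematollahi.
Proof of a conjecture on the Seidel energy of graphs.
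\emph{European J. Combin.}, 86:103078, 2020.

\bibitem[Als26]{alsalem}
A.~E. Alsalem.
A proof of the inverse and strong Littlewood conjectures.
arXiv:2612.03970, 2026.

\bibitem[Arv67]{arveson}
W.~B. Arveson.
Analyticity in operator algebras.
\emph{Amer. J. Math.}, 89:578--642, 1967.

\bibitem[Aus24]{austin}
T.~Austin.
Entropy and determinants for unitary representations.
arXiv preprint, 2024.

\bibitem[BG26]{bloomgreen}
T.~F. Bloom and B.~Green.
Remarks on the inverse Littlewood conjecture.
arXiv:2602.16482, 2026.

\bibitem[CHLM21]{chuah}
C.~Chuah, Y.~Han, Z.~Liu, and T.~Mei.
Paley's inequality for nonabelian groups.
arXiv:2105.02989, 2021.

\bibitem[Cou40]{coulson}
C.~A. Coulson.
On the calculation of the energy in unsaturated hydrocarbon molecules.
\emph{Proc. Cambridge Philos. Soc.}, 36:201--203, 1940.

\bibitem[Ein23]{einollahzadeh}
M.~Einollahzadeh.
Minimum trace norm of real symmetric and Hermitian matrices with zero diagonal.
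arXiv preprint, September 2023.

\bibitem[Fou79]{fournier}
J.~J.~F. Fournier.
On a theorem of Paley and the Littlewood conjecture.
\emph{Ark. Mat.}, 17:199--216, 1979.

\bibitem[Hae12]{haemers}
W.~H. Haemers.
Seidel switching and graph energy.
\emph{MATCH Commun. Math. Comput. Chem.}, 68:653--659, 2012.

\bibitem[HJ13]{horn}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}.
Cambridge University Press, second edition, 2013.

\bibitem[HL48]{hl}
G.~H. Hardy and J.~E. Littlewood.
A new proof of a theorem on rearrangements.
\emph{J. London Math. Soc.}, 23:163--168, 1948.

\bibitem[HLP52]{hlp}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}.
Cambridge University Press, second edition, 1952.

\bibitem[Kle01]{klemes}
I.~Kleme\v{s}.
Finite Toeplitz matrices and sharp Littlewood conjectures.
\emph{Algebra i Analiz}, 13:39--59, 2001.

\bibitem[Kon81]{konyagin}
S.~V. Konyagin.
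On the Littlewood problem.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 45:243--265, 1981.

\bibitem[MPS81]{mps}
O.~C. McGehee, L.~Pigno, and B.~Smith.
Hardy's inequality and the $L^1$ norm of exponential sums.
\emph{Ann. of Math.}, 113:613--618, 1981.

\bibitem[Par78]{parrott}
S.~Parrott.
On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem.
\emph{J. Funct. Anal.}, 30:311--328, 1978.

\bibitem[Shi83]{shields}
A.~L. Shields.
An analogue of a Hardy--Littlewood--Fej\'er inequality for upper triangular trace class operators.
\emph{Math. Z.}, 182:473--484, 1983.

\end{thebibliography}

\end{document}
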